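\documentclass[11pt]{amsart}

\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\Tc}{\Theta_c}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Partial regularity with H\"older critical phase]{Sharp partial regularity for the Lagrangian mean curvature equation with H\"older critical phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
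\begin{abstract}
Let $n\ge3$ and $0<\alpha<1$. We show that every continuous viscosity solution of
\[
\sum_{i=1}^n\arctan\lambda_i(D^2u)=\theta(x),\qquad \theta\in C^{0,\alpha},\quad \frac{(n-2)\pi}2\le\theta<\frac{n\pi}2,
\]
is $C^{2,\alpha}$ outside a closed set of Hausdorff dimension at most $n-\alpha$. This bound is attained for all $n$ and $\alpha$.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns viscosity solutions of the Lagrangian mean curvature equation
\begin{equation}\label{eq:phase}
\sum_{i=1}^n\arctan\lambda_i(D^2u)=\theta(x),
\end{equation}
where $\lambda_1\ge\dots\ge\lambda_n$ denote the eigenvalues of a symmetric matrix. Let $\Tc=(n-2)\pi/2$ be the critical phase. We ask how much regularity survives when the phase $\theta\ge\Tc$ is only H\"older continuous.

For constant $\theta\ge\Tc$, the equation has convex level sets \cite{Yuan}, and its solutions are smooth by the Hessian estimates of Wang--Yuan \cite{WY}. For Lipschitz phases, Hessian estimates are due to Zhou \cite{Zhou} in the supercritical range and to Ding \cite{Ding} when $\theta\ge\Tc$. The accompanying gradient estimate was obtained by Bhattacharya--Mooney--Shankar \cite{BMS} for $C^2$ phases and by Chen--Zhou--Zhu \cite{CZZ} for Lipschitz phases. As a result, viscosity solutions with Lipschitz phase $\theta\ge\Tc$ are classical \cite[Corollary 1.3]{CZZ}.

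For H\"older phases, even convex solutions may have unbounded Hessian \cite[Remark 1.3]{Bh}. In this respect \eqref{eq:phase} differs from the quadratic Hessian equation, which has interior Schauder estimates \cite{CZZ2}. The singular set is Lebesgue null, by the Alexandrov theorem of Chaudhuri--Trudinger \cite{CT} and the small perturbation theorem \cite{Savin,Fan}; see \cite{Shankar} for this argument. Bounds on the dimension of singular sets were proved by Armstrong--Silvestre--Smart \cite{ASS} for uniformly elliptic equations, by Mooney \cite{Mooney} for the Monge--Amp\`ere equation, and by Hu \cite{Hu} for convex solutions of Hessian equations. These results do not apply to \eqref{eq:phase}, which is degenerate and gives no lower bound on $D^2u$ at the critical phase. We determine the largest possible dimension of its singular set.

Let $\Sigma$ be the relatively closed set of points that have no neighborhood in which $u$ is $C^{2,\alpha}$. We write $\cH^d_\infty$ for the $d$-dimensional Hausdorff content.

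\begin{theorem}\label{thm:main}
Let $n\ge3$ and $0<\alpha<1$. Let $u\in C^0(B_4)$ be a viscosity solution of \eqref{eq:phase} with $\osc_{B_4}u\le M$. Assume that $[\theta]_{C^{0,\alpha}(B_4)}\le K$ and that, for some $\gamma_0>0$,
\begin{equation}\label{eq:range}
\Tc\le\theta\le\frac{n\pi}2-\gamma_0.
\end{equation}
Then
\[
\dim_{\cH}\Sigma\le n-\alpha.
\]
Moreover, if $0\le\beta<\alpha$ and $0<p<1-\beta/\alpha$, then
\begin{equation}\label{eq:main}
\cH^{n-\beta}_\infty\bigl(B_1\cap(\Sigma\cup\{|D^2u|>t\})\bigr)\le Ct^{-p}\quad\text{for all }t>0,
\end{equation}
where $C=C(n,\alpha,\beta,p,\gamma_0,M,K)$.
\end{theorem}

The upper bound in \eqref{eq:range} holds locally whenever $\theta<n\pi/2$. The dimension and the exponent $1-\beta/\alpha$ are both optimal, even for nearly constant phases.

\begin{theorem}\label{thm:sharp}
Let $n\ge3$, $0<\alpha<1$ and $\Tc\le\theta_0<n\pi/2$. For every small $\eps>0$ there is a viscosity solution $u\in C^1(\R^n)$ of \eqref{eq:phase} such that $\theta\in C^{0,\alpha}(\R^n)$ has range $[\theta_0,\theta_0+\eps]$ and $\dim_{\cH}\Sigma=n-\alpha$. For this solution, \eqref{eq:main} fails whenever $p>1-\beta/\alpha$.
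\end{theorem}

The existence theorem of \cite{BMS} leads to the following application.

\begin{corollary}\label{cor:dirichlet}
Let $n\ge3$ and let $\Omega\subset\R^n$ be bounded and uniformly convex. If $\theta\in C^{0,\alpha}(\overline\Omega)$ and $\Tc\le\theta<n\pi/2$ on $\overline\Omega$, then \eqref{eq:phase} has a viscosity solution in $C^0(\overline\Omega)$ with any prescribed continuous boundary value. Every such solution is locally $C^{2,\alpha}$ outside a relatively closed subset of $\Omega$ of dimension at most $n-\alpha$.
\end{corollary}

We do not decide whether $\cH^{n-\alpha}(\Sigma)$ always vanishes, and we do not treat subcritical phases.

Let us describe the proof. We show that $\Delta u$ is nearly constant on all but roughly $r^{\alpha-n}$ disjoint balls of radius $r$. To this end we apply the linearized operator to the difference $W$ between an average of $u$ at scale $r$ and $u$ itself. By strict convexity of the level sets, the result controls the oscillation of $D^2u$, up to an error of order $r^\alpha$. We would like to integrate this inequality over the graph $(x,Du(x))$.

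The obstacle is that freezing the phase at scale $r$ produces a drift of size $r^{\alpha-1}$. It is too large where $W\gg r^{2-\alpha}$, and we must suppress that region by a weight close to $1/W$. This is possible if $\log W$ is almost subharmonic. We prove such a Jacobi inequality without differentiating the equation. It comes from a rank one perturbation of the Hessian at a neighboring point, together with an exponential averaging kernel. At the critical phase, the perturbed matrix can leave the convex range. We show that the resulting error is controlled either by the convexity term or by the volume element at the neighboring point.

The use of second differences in place of the classical Jacobi inequality appears in \cite{CZZ2} for the quadratic Hessian equation. Our treatment of large values of $W$ was suggested by Kiselman's attenuation of singularities \cite{Kiselman}.

Section~2 contains the Jacobi inequality. In Section~3 we integrate it and count the balls on which $\Delta u$ oscillates. The results stated above are proved in Section~4.

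\section{An almost Jacobi inequality for finite differences}

We begin with inequalities between two matrices. Until further notice, constants depend only on $n$ and $\gamma_0$, and $C_\eps$ may also depend on $\eps\in(0,1)$. For a symmetric matrix $Y$, let $\phi_i=\arccot\lambda_i\in(0,\pi)$ and
\[
\Phi(Y)=\sum_i\phi_i,\qquad V(Y)=\sqrt{\det(I+Y^2)},\qquad m(Y)=1+\max\{-\lambda_n,0\}.
\]
Then $\det(Y+iI)=Ve^{i\Phi}$, and \eqref{eq:range} reads $\gamma_0\le\Phi(D^2u)\le\pi$. We call $Y$ \emph{admissible} if $\Phi(Y)\le\pi$.

The set $\{\Phi\le\gamma\}$ is convex for $\gamma\le\pi$ \cite[Lemma 2.1]{Yuan}. An admissible matrix satisfies $\lambda_{n-1}\ge|\lambda_n|$, and its elementary symmetric functions $\sigma_1,\dots,\sigma_{n-1}$ are nonnegative \cite[Lemma 2.1]{WY}. Since also $\phi_1\le\pi/3$, it follows that
\begin{equation}\label{eq:adm}
1+|Y|\le C\tr Y,\qquad \lambda_1\cdots\lambda_j\le\sigma_j(Y)\quad(j\le n-2).
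\end{equation}

Suppose that $Y$ is any symmetric matrix with $\Phi(Y)\le\gamma+\delta$, where $\gamma\ge\gamma_0$ and $\delta\ge0$. Then
\begin{equation}\label{eq:shift}
\Phi(Y+hI)\le\gamma\quad\text{for some}\quad 0\le h\le C\min\{\delta\, m(Y)^2,m(Y)\}.
\end{equation}
Indeed, as long as $h\ge0$ and $\Phi(Y+hI)\ge\gamma$, we have $-m(Y)\le\lambda_n+h\le\cot(\gamma_0/n)$. Hence $h\le Cm(Y)$, and $\Phi(Y+hI)$ decreases at a rate of at least $c\,m(Y)^{-2}$.

Fix $A$ with $\gamma_0\le\Phi(A)\le\pi$. Put
\[
a=(I+A^2)^{-1}=-D\Phi(A),\qquad |\xi|_a^2=a\xi\cdot\xi,\qquad \cD(Y)=\tr\bigl(a(Y-A)\bigr).
\]
The largest eigenvalue of $a$ is $(1+\lambda_n(A)^2)^{-1}$, which is comparable to $m(A)^{-2}$. By convexity, $\cD(Y)\ge0$ when $\Phi(Y)\le\Phi(A)$.

Now let $Y$ be admissible with $\Phi(Y)\le\Phi(A)+\delta$, and set $q=m(Y)/m(A)$. The matrix $Y_1=A+(Y-A)/(1+q)$ satisfies $\Phi(Y_1)\le\Phi(A)+\delta$ and $m(Y_1)\le2m(A)$. By \eqref{eq:shift}, $\cD(Y_1)\ge-C\delta$. That is,
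\begin{equation}\label{eq:lower}
\cD(Y)\ge-C\delta(1+q).
\end{equation}
For such $Y$ and a parameter $\nu>0$, define
\[
T=\frac{q^2}{\nu+m(Y)},\qquad \Pi=\sum_{j=0}^{n-2}\frac{\sigma_j(A)}{\nu^j},\qquad
\cE=\delta^2(\nu+\tr Y)+\frac1\nu\left(1+\frac{V(Y)}{V(A)}\Pi\right).
\]
We write $\cD^\pm$ for the positive and negative parts of $\cD(Y)$. The first lemma controls $T$, which is the error caused by the lack of semiconvexity.

\begin{lemma}\label{lem:error}
We have $T+\delta(1+q)+\cD^-\le\eps\cD^++C_\eps\cE$.
\end{lemma}

\begin{proof}
Write $m=m(Y)$. Since $\delta\le\cE$ and $\delta q\le C\sqrt{T\cE}$, by \eqref{eq:lower} it is enough to show that
\begin{equation}\label{eq:T}
T\le C\eps\cD^++C\delta q+C_\eps\cE.
\end{equation}
If $q$ is bounded, then $T\le C/\nu$. We may therefore assume that $q\ge16$ is larger than any fixed constant. All eigenvalues of $Y$ then have modulus at least $m-1\ge m/2$. There are three cases.

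Suppose first that $\lambda_{n-1}(A)\ge4n\,m(A)$. Then
\[
\pi-\Phi(A)\ge\arccot m(A)-\frac1{4m(A)}\ge\frac1{4m(A)},\qquad
\pi-\Phi(Y)\le\frac1{m-1}\le\frac1{8m(A)}.
\]
Thus $\delta\ge1/(8m(A))$, and $T\le m/m(A)^2\le64\delta^2m\le C\cE$.

Suppose next that $\lambda_{n-1}(A)<4n\,m(A)$, and that each $j\le n-2$ satisfies $\lambda_j(A)\le4n\lambda_j(Y)$ or $\lambda_j(Y)\ge\eps\nu$. Comparing $V(A)$ and $V(Y)$ factor by factor and using \eqref{eq:adm}, we find
\[
\frac{V(A)}{V(Y)}\le\frac{C_\eps}{q^2}\prod_{j\le n-2}\left(1+\frac{\lambda_j(A)}\nu\right)\le\frac{C_\eps\Pi}{q^2}.
\]
Hence $T\le q^2/\nu\le C_\eps\cE$.

In the remaining case there is $j\le n-2$ such that $\ell=\lambda_j(Y)$ satisfies $m/2\le\ell<\eps\nu$ and $\lambda_j(A)>4n\ell$. Let $h=m^2/(64n\ell)$. The eigenvalues of $Y-\tau I$ have modulus at least $m/4$ for $0\le\tau\le h$, so $\Phi(Y-hI)\le\Phi(Y)+1/(4\ell)$. Choose coordinates in which $A$ is diagonal with decreasing entries. Let $\widehat Y$ be the block diagonal matrix formed by the upper $j\times j$ block of $A$ and the lower $(n-j)\times(n-j)$ block of $Y-hI$. By interlacing,
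\[
\Phi(\widehat Y)\le\sum_{i\le j}\phi_i(A)+\Phi(Y-hI)-\phi_j(Y-hI)
\le\frac1{4\ell}+\Phi(Y)+\frac1{4\ell}-\frac1{2\ell}=\Phi(Y).
\]
As $m(\widehat Y)\le2m$, \eqref{eq:lower} gives $\cD(\widehat Y)\ge-C\delta q$. On the other hand,
\[
\cD(Y)-\cD(\widehat Y)=h\sum_{i>j}a_{ii}+\sum_{i\le j}\frac{Y_{ii}-\lambda_i(A)}{1+\lambda_i(A)^2}\ge\frac{cq^2-1}\ell.
\]
Since $q$ is large, $q^2/\ell\le C(\cD^++\delta q)$. Now \eqref{eq:T} follows from $T\le\eps q^2/\ell$.
\end{proof}

\begin{lemma}\label{lem:rankone}
For every unit vector $z$,
\[
\frac{|Yz|_a^2}{Yz\cdot z+2m(Y)+\nu}\le(1+\eps)\cD^++C_\eps\cE.
\]
\end{lemma}

\begin{proof}
Write $m=m(Y)$ and let $\mu\ge m+\nu+1$ be the denominator. For $0\le\tau\le1$, put $Y_\tau=Y-\tau\mu^{-1}Yz\otimes Yz$. Since $Y^2(Y+2mI)^{-1}\le Y+2mI$, Cauchy's inequality gives $(Yz\cdot\xi)^2\le\mu\,(Y+2mI)\xi\cdot\xi$ for all $\xi$. Thus $m(Y_1)\le3m$. Moreover,
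\[
\mu\,\frac{\det(Y_\tau+iI)}{\det(Y+iI)}=\mu-\tau Y^2(Y+iI)^{-1}z\cdot z
=(\mu-\tau Yz\cdot z)+i\tau Y(Y+iI)^{-1}z\cdot z.
\]
The first term on the right is at least $m+\nu+1$, and the second has modulus at most one. Following the argument of this complex number from $\tau=0$ to $\tau=1$, we get $\Phi(Y_1)\le\Phi(Y)+1/(m+\nu)$.

By \eqref{eq:shift}, there is $0\le h\le Cm^2/(m+\nu)$ with $\Phi(Y_1+hI)\le\max\{\Phi(A),\Phi(Y)\}$. We apply \eqref{eq:lower} to this matrix:
\[
\cD(Y)-\mu^{-1}|Yz|_a^2+h\tr a\ge-C\delta(1+q).
\]
Since $h\tr a\le CT$, Lemma~\ref{lem:error} completes the proof.
\end{proof}

We turn to solutions. The following local bounds are needed at every scale.

\begin{lemma}\label{lem:local}
Let $u$ be a smooth solution of \eqref{eq:phase} in $B_\rho$, and assume \eqref{eq:range}. Then
\begin{align}
\sup_{B_{\rho/2}}|Du|&\le C\bigl(\rho^{-1}\osc_{B_\rho}u+\rho\bigr),\label{eq:grad}\\
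\osc_{B_{\rho/4}}Du&\le C\rho\fint_{B_\rho}\Delta u,\label{eq:oscgrad}\\
\fint_{B_{\rho/2}}\sigma_j(D^2u)&\le C\bigl(\rho^{-1}\osc_{B_\rho}Du\bigr)^j,\qquad 0\le j\le n-1.\label{eq:sigma}
\end{align}
\end{lemma}

\begin{proof}
By scaling we take $\rho=1$. For \eqref{eq:grad} we use the method of Ishii--Lions \cite{IL}. Let $M=\osc u$, $L=64M+\cot(\gamma_0/n)+1$ and $x_0\in B_{1/2}$. Consider
\[
u(x)-u(y)-L\bigl(|x-y|-|x-y|^2\bigr)-64M|y-x_0|^2,\qquad |x-y|,\,|y-x_0|\le\tfrac18.
\]
A positive maximum would be interior, with $x\ne y$. Let $e=(x-y)/|x-y|$. The second variation along $(e,0)$ gives $D^2u(x)e\cdot e\le-2L$. Since $\lambda_{n-1}+\lambda_n\ge0$, we have $D^2u(x)f\cdot f\ge2L|f|^2$ for all $f\perp e$. For $\xi=f+be$, the second variation along $(f,\xi)$ then gives
\[
D^2u(y)\xi\cdot\xi\ge2L|f|^2+2Lb^2-128M|\xi|^2=(2L-128M)|\xi|^2.
\]
This contradicts $\lambda_n\le\cot(\gamma_0/n)$. Hence the function is nonpositive, and $|Du(x_0)|\le L$.

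For every affine function $l$, the function $u-l$ is an $(n-1)$-convex solution. Since $n-1>n/2$, \cite[Theorem 2.7]{TW} gives $\sup_{B_{1/2}}|u-l|\le C\int_{B_1}|u-l|$. By Poincar\'e's inequality and \eqref{eq:adm}, the right side is at most $C\int_{B_1}\Delta u$ for a suitable $l$. As $\Delta u\ge c$, \eqref{eq:oscgrad} follows from \eqref{eq:grad}.

Finally, $j\sigma_j=\operatorname{div}\bigl(D\sigma_j(D^2u)(Du-Du(0))\bigr)$. For $1\le j\le n-1$, the matrix $D\sigma_j(D^2u)$ is nonnegative with trace $(n-j+1)\sigma_{j-1}$. Integration against cutoffs gives \eqref{eq:sigma} by induction.
\end{proof}

For the rest of this section and in Section~3, $u$ is a smooth solution in $B_3$ satisfying \eqref{eq:range} and
\begin{equation}\label{eq:smooth}
\sup_{B_3}|Du|\le L,\qquad[\theta]_{C^{0,\alpha}(B_3)}\le L.
\end{equation}
Constants may now depend also on $\alpha$ and $L$. Let $r$ be small, and set $R=4r|\log r|$ and $k(t)=r^{-1}e^{-t/r}$. For a function $F$ of $(t,z)\in(0,R)\times\mathbb S^{n-1}$, write
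\[
\av F=\int_0^R\fint_{\mathbb S^{n-1}}F(t,z)\,dz\,k(t)\,dt.
\]
For $x\in B_2$, define
\[
w=u(x+tz)-u(x),\qquad W=r^{2-\alpha}+\av w,\qquad\Lambda=r^{-2}W.
\]
We use the matrix inequalities with
\[
A=D^2u(x),\quad Y=D^2u(x+tz),\quad\delta=Lt^\alpha,\quad\nu=\eps\Lambda(x)\max\{1,r/t\}^{1-1/n},
\]
and put $G=\av{\cD^+}$ and $E=\av\cE$. Note that $\av\nu\le(n+1)\eps\Lambda$. Derivatives of $w$ and $W$ are taken in $x$.

\begin{lemma}\label{lem:averages}
For $x\in B_2$, we have $r^{-\alpha}\le\Lambda\le C/r$ and $\av{Yz\cdot z}\le\Lambda$. Moreover,
\begin{gather}
\fint_{B_{16r}(x)}\Delta u\le C\Lambda,\qquad\osc_{B_{4r}(x)}Du\le Cr\Lambda,\label{eq:ball}\\
\av{t^{2\alpha}\tr Y}\le CR^{2\alpha}\Lambda,\qquad\av{|Dw|}\le Cr\Lambda,\qquad\av{t^{\alpha-1}|Dw|}\le Cr^\alpha\Lambda.\label{eq:averages}
\end{gather}
\end{lemma}

\begin{proof}
Let $\bar w(t)=\fint w\,dz$. Then
\[
0\le\bar w'=\frac tn\fint_{B_t(x)}\Delta u\le L,\qquad
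\bar w''=\fint Yz\cdot z\,dz,\qquad
\bar w''+\frac{n-1}t\bar w'=\fint\tr Y\,dz.
\]
This gives the bounds on $\Lambda$. Since $k'=-k/r$ and $k(R)=r^3$, integration by parts shows that, for small $r$,
\[
\int_0^R\bar w'k\,dt\le r\Lambda,\qquad\int_0^R\bar w''k\,dt\le\Lambda,\qquad\av{\mathbf 1_{\{t\ge r\}}\tr Y}\le C\Lambda.
\]
Restricting the first integral to $[16r,17r]$ and using \eqref{eq:oscgrad}, we obtain \eqref{eq:ball}. In particular, $\bar w'\le Cr\Lambda$ on $(0,r)$. Each dyadic interval in $(0,r)$ therefore contributes at most $C\Lambda$ to $\av{\tr Y}$, which proves the first bound in \eqref{eq:averages}. The other two follow from
\[
|Dw|\le Cr\Lambda+C\int_r^{\max\{r,t\}}\Delta u(x+\tau z)\,d\tau
\]
and $\int_\tau^Rk\le rk(\tau)$.
\end{proof}

The first two inequalities below say that $\log W$ is almost a subsolution of the linearized equation.

\begin{lemma}\label{lem:jacobi}
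In $B_2$ we have
\begin{align}
\tr(aD^2W)&\ge(1-\eps)G-C_\eps E,\label{eq:J1}\\
|DW|_a^2/W&\le(1+C\eps)G+C_\eps E,\label{eq:J2}\\
\av{t^{\alpha-1}|Dw|_a}^2&\le CR^{2\alpha}\Lambda(G+C_\eps E).\label{eq:J3}
\end{align}
\end{lemma}

\begin{proof}
Since $\tr(aD^2W)=\av{\cD(Y)}$, Lemma~\ref{lem:error} gives \eqref{eq:J1}. Let $X$ be either of the numbers
\[
r^{-1}|DW|_a,\qquad\alpha R^{-\alpha}\av{t^{\alpha-1}|Dw|_a}.
\]
We have $Dw=\int_0^tD^2u(x+\tau z)z\,d\tau$ and
\[
\int_\tau^Rk\,dt\le rk(\tau),\qquad\int_\tau^Rt^{\alpha-1}k\,dt\le\alpha^{-1}R^\alpha k(\tau).
\]
Thus $X\le\av{|Yz|_a}$. By \eqref{eq:averages}, also $X\le C\Lambda/m(A)$.

Put $\Lambda'=(1+3(n+1)\eps)\Lambda$ and $b=X/\Lambda'\le C/m(A)$. Distinguishing whether $m(Y)\le\nu$ or not, we see that $b^2m(Y)\le b^2\nu+CT$. Hence Young's inequality and Lemmas~\ref{lem:error} and~\ref{lem:rankone} give
\[
2b|Yz|_a\le b^2(Yz\cdot z+3\nu)+(1+C\eps)\cD^++C_\eps\cE.
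\]
After averaging, $2bX\le b^2\Lambda'+(1+C\eps)G+C_\eps E$. Therefore $X^2/\Lambda\le(1+C\eps)G+C_\eps E$, which proves \eqref{eq:J2} and \eqref{eq:J3}.
\end{proof}

\section{The oscillation estimate at a fixed scale}

Let $0<\omega<1$. We call an open ball $Q$ of radius $r$ \emph{$\omega$-good} if
\begin{equation}\label{eq:good}
\fint_Q|\Delta u-b|\le\omega b\quad\text{for some constant }0\le b\le C_0r^{-\alpha}.
\end{equation}
The constant $C_0=C_0(n,\alpha,\gamma_0,L)$ is fixed in the proof of the next proposition.

\begin{proposition}\label{prop:count}
Let $u$ be a smooth solution of \eqref{eq:phase} in $B_3$ satisfying \eqref{eq:range} and \eqref{eq:smooth}, and let $0<\kappa<\alpha/2$. For $r\le r_0$, any disjoint family of balls of radius $r$ which are centered in $B_1$ and are not $\omega$-good has at most
\[
C\omega^{-2}r^{\alpha-2\kappa-n}
\]
members. Here $C$ and $r_0$ depend only on $n,\alpha,\gamma_0,L$ and $\kappa$.
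\end{proposition}

We keep the notation of Section~2, and write $V=V(D^2u)$ and $\gamma=\Phi(D^2u)$. Our weight is
\[
\chi=(r^\alpha\Lambda)^{\kappa-1}\le1.
\]

\begin{lemma}\label{lem:integral}
For a suitable $\eps>0$ depending only on $n,\alpha,\gamma_0,L$ and $\kappa$,
\[
\int_{B_{3/2}}\chi V(G+E)\,dx\le Cr^{\alpha-2\kappa}.
\]
\end{lemma}

\begin{proof}
We start with the volume bound
\begin{equation}\label{eq:volume}
\int_{B_{5/2}}V\,dx\le C.
\end{equation}
On a ball of fixed radius about any $x_0\in B_{5/2}$, the oscillation of $\gamma$ is at most $\pi/3$. There $V\le2\operatorname{Re}\bigl(e^{-i\gamma(x_0)}\det(D^2u+iI)\bigr)$, a linear combination of $\sigma_0,\dots,\sigma_n$ with constant coefficients. By \eqref{eq:sigma}, it suffices to bound $|\int\eta\sigma_n|$ for a smooth cutoff $\eta$. Normalize $u(0)=0$. Then
\[
n\int\eta\sigma_n=\int u\tr\bigl(D^2\eta\,\operatorname{cof}D^2u\bigr).
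\]
Each cofactor is a Jacobian of $n-1$ components of $Du$. One more integration by parts leaves only minors of order $n-2$, with bounded coefficients. These minors are bounded by $\lambda_1\cdots\lambda_{n-2}\le\sigma_{n-2}$, so \eqref{eq:volume} follows.

Let $N=(D^2u+iI)^{-1}$. Then $\operatorname{Im}N=-a$ and $|N\xi|=|\xi|_a$ for real $\xi$. The matrix $Ve^{i\gamma}N$ is the cofactor matrix of the differential of $Du+ix$, so it is divergence-free. Let $\gamma_t$ be a mollification of $\gamma$ at scale $t$, so that $|\gamma-\gamma_t|\le\delta$ and $|D\gamma_t|\le Ct^{\alpha-1}$. Take $0\le\eta\le1$ in $C_c^\infty(B_2)$, equal to one on $B_{3/2}$, and let $\zeta=\eta^2\chi$. For each $(t,z)$,
\[
\int\zeta Ve^{i(\gamma-\gamma_t)}\tr(ND^2w)
=-\int Ve^{i(\gamma-\gamma_t)}NDw\cdot(D\zeta-i\zeta D\gamma_t).
\]
By \eqref{eq:averages}, $|DW|\le CW/r$, and hence $|D\zeta|\le C\eta\chi/r$. We take imaginary parts, use $|e^{i(\gamma-\gamma_t)}-1|\le\delta$, and average in $(t,z)$. This gives
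\begin{equation}\label{eq:tested}
\begin{aligned}
\int\zeta V\tr(aD^2W)&\le(1-\kappa)\int\zeta V\frac{|DW|_a^2}W
+\int\zeta V\av{\delta\,|\tr(N(Y-A))|}\\
&\quad+\frac{CR}r\int\eta\chi V\av{t^{\alpha-1}|Dw|_a}.
\end{aligned}
\end{equation}
The term containing $D\eta$ has been included in the last integral.

For an orthonormal basis $e_i$, we have $|\tr(N(Y-A))|\le n+\sum_i|Ye_i|_a$. The denominator in Lemma~\ref{lem:rankone} is at most $C\tr Y+\nu$. Thus Young's inequality yields
\[
\av{\delta\,|\tr(N(Y-A))|}\le C\eps G+C_\eps E.
\]
Let $S=R^{2+2\alpha}/r^2$. By \eqref{eq:J3},
\[
\frac{CR}r\eta\av{t^{\alpha-1}|Dw|_a}\le\eps\eta^2G+C_\eps(E+S\Lambda).
\]
We insert these bounds, \eqref{eq:J1} and \eqref{eq:J2} into \eqref{eq:tested}, and obtain
\[
(\kappa-C\eps)\int\zeta VG\le C_\eps\int_{B_2}\chi V(E+S\Lambda).
\]
Fix $\eps$ so that $C\eps\le\kappa/2$.

It remains to estimate the right side. Since $\nu\ge\eps r^{-\alpha}$, \eqref{eq:averages} implies
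\[
VE\le C(S\Lambda+r^\alpha)V+Cr^\alpha\av{V(Y)\Pi}.
\]
Also $\chi\Lambda\le Cr^{-\alpha-\kappa}$, so $S\chi\Lambda\le Cr^{\alpha-2\kappa}$. In view of \eqref{eq:volume}, we only need to bound
\begin{equation}\label{eq:mixed}
\int_{B_2}\av{V(Y)\Pi}\,dx
=c_n\int_{B_{5/2}}V(y)\int_{B_2\cap B_R(y)}\Pi\,\frac{k(|x-y|)}{|x-y|^{n-1}}\,dx\,dy,
\end{equation}
where $\Pi$ is evaluated at $x$ with $t=|x-y|$.

Let $Q$ be a ball of radius $\rho\le r$. By \eqref{eq:sigma} and \eqref{eq:ball}, $\fint_Q\sigma_j\le C(r\Lambda(x)/\rho)^j$ for every $x\in Q\cap B_2$. Consequently,
\[
\int_{Q\cap B_2}\Lambda^{-j}\sigma_j\,dx\le C\rho^n(r/\rho)^j,\qquad0\le j\le n-2.
\]
By the choice of $\nu$, a shell $\rho/2<|x-y|\le\rho$ with $\rho\le r$ contributes at most
\[
C(\rho/r)(r/\rho)^{(n-2)/n}=C(\rho/r)^{2/n}
\]
to the inner integral in \eqref{eq:mixed}. These bounds are summable over dyadic $\rho$. For $|x-y|>r$, the kernel is at most $r^{-n}e^{-|x-y|/r}$, and a covering by balls of radius $r$ gives a bounded contribution. Thus the inner integral is bounded uniformly in $y$, and \eqref{eq:volume} finishes the proof.
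\end{proof}

We next show that $G$ controls the oscillation of the Hessian. Let $\psi(s)=s^2/(1+s)$ for $s\ge0$. This function is increasing, convex and $1$-Lipschitz.

\begin{lemma}\label{lem:convex}
For $A,Y,\delta,\nu$ as in Lemma~\ref{lem:error},
\[
\psi\left(\frac{|Y-A|}{\tr A}\right)\le C(1+\delta\nu)V(A)(\cD^++\cE).
\]
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{eq:curvature}
D^2\Phi(A)[H,H]\ge\frac{c\tr a}{(\tr A)^3}|H|^2\quad\text{whenever }\tr(aH)=0.
\end{equation}
Diagonalize $A$ and put $s_i=\sin\phi_i$, so that $s_1\le\dots\le s_n$ and $a_{ii}=s_i^2$. The factor on the right of \eqref{eq:curvature} is comparable to $s_1^3s_n^2$. With $x_i=s_i^2H_{ii}$, we have $\sum x_i=0$ and
\[
D^2\Phi(A)[H,H]=\sum_{i\ne j}s_is_j\sin(\phi_i+\phi_j)H_{ij}^2+2\sum_i\lambda_ix_i^2.
\]
Since $n\ge3$, $\phi_1\le\phi_i+\phi_j\le\pi-\phi_1$ for $i\ne j$. Thus the off-diagonal coefficients are at least $s_1^3$. For $i<n$ we also get $\cos\phi_i\ge s_1/2$, and hence
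\begin{equation}\label{eq:angles}
\lambda_is_i^4=s_i^3\cos\phi_i\ge cs_1^3,\qquad s_i\cos\phi_i\ge cs_1.
\end{equation}
As $|H_{nn}|\le\sum_{i<n}|H_{ii}|$, this proves \eqref{eq:curvature} when $\lambda_n\ge0$.

If $\lambda_n<0$, let $\varphi=\pi-\phi_n$, so that $\sum_{i<n}\phi_i\le\varphi<\pi/2$. Let $P=\sum_{i<n}\tan\phi_i$. For $i<n$, write $x_i=b\tan\phi_i+y_i$ with $\sum_{i<n}y_i=0$. Then
\[
\sum_i\lambda_ix_i^2=\sum_{i<n}\lambda_iy_i^2+b^2P\left(1-\frac P{\tan\varphi}\right),
\qquad H_{ii}^2\le\frac{Cb^2}{s_1^2}+\frac{2y_i^2}{s_i^4}.
\]
By \eqref{eq:angles}, it suffices to show that $P(1-P/\tan\varphi)\ge cs_1s_n^2$. If $P\le\frac12\tan\varphi$, this follows from $P\ge s_1$. Otherwise $P\ge s_n/2$. Since $P\le\tan\phi_1+\tan(\varphi-\phi_1)$ and $\phi_1\le\varphi/2$, the addition formula gives
\[
1-\frac P{\tan\varphi}\ge\tan\phi_1\tan(\varphi-\phi_1)\ge\frac{s_1s_n}2.
\]
This proves \eqref{eq:curvature}.

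Define $f(Z)$ by $\Phi(Z+f(Z)I)=\Phi(A)$. The function $f$ is smooth, convex and $1$-Lipschitz, with $f(A)=0$, $Df(A)=-a/\tr a$ and $f(Z+hI)=f(Z)-h$. Let $H=Y-A$, and let $H^\circ$ be its trace-free part. Implicit differentiation and \eqref{eq:curvature}, applied at $Z+f(Z)I$, show that
\[
D^2f(Z)[H^\circ,H^\circ]\ge c|H^\circ|^2/(\tr A)^3\quad\text{for }|Z-A|\le\tr A.
\]
Put $d=\cD(Y)/\tr a$. By Taylor's formula,
\[
f(Y)+d=f(A+H^\circ)-Df(A)[H^\circ]\ge\frac c{\tr A}\,\psi\left(\frac{|H^\circ|}{\tr A}\right).
\]
If $\Phi(Y)\le\Phi(A)$, then $f(Y)\le0$ and $|H|\le C(|H^\circ|+d)$. Since $c\le\tr A\le CV(A)\tr a$, we conclude in this case that
\[
\psi(|H|/\tr A)\le Cd\tr A\le CV(A)\cD(Y).
\]
In general we apply this to $Y+hI$, with $h$ given by \eqref{eq:shift} for $\gamma=\Phi(A)$. Both sides change by at most $CV(A)h\tr a\le C(1+\delta\nu)V(A)T$. Lemma~\ref{lem:error} gives the result.
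\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Since $\int_{B_{3/2}}\bar w(t)\,dx\le Ct^2\int_{B_2}\Delta u\le Ct^2$, we have $\int_{B_{3/2}}(\Lambda-r^{-\alpha})\le C$. Thus $\Lambda>2r^{-\alpha}$ only on a subset of $B_{3/2}$ of measure at most $Cr^\alpha$. At any other point $x\in B_{3/2}$, we have $\chi\ge1/2$, and $1+\delta\nu\le Cr/t$ for $t\le2r$. Lemma~\ref{lem:convex} and polar coordinates then give
\[
\fint_{B_{2r}(x)}\psi\left(\frac{|\Delta u(y)-\Delta u(x)|}{\Delta u(x)}\right)dy\le C\chi V(G+E)(x).
\]
By Lemma~\ref{lem:integral}, there is a set $Z$ with $|Z|\le C\omega^{-2}r^{\alpha-2\kappa}$ such that, for $x\in B_{3/2}\setminus Z$, we have $\Lambda(x)\le2r^{-\alpha}$ and the left side is at most $\psi(2^{-n}\omega)$. For such $x$ and $b=\Delta u(x)$, Jensen's inequality yields
\[
\fint_{B_{2r}(x)}|\Delta u-b|\le2^{-n}\omega b.
\]
By \eqref{eq:ball}, $b\le2\fint_{B_{2r}(x)}\Delta u\le C_0r^{-\alpha}$, which fixes $C_0$. Every ball of radius $r$ containing $x$ is therefore $\omega$-good. The balls in the proposition must all lie in $Z$, and the count follows.
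\end{proof}

\section{Proof of the main theorem and sharpness}

We use the following result \cite[Corollary 1.1]{BMS}. On a bounded uniformly convex domain $\Omega$, with a phase in $C^2(\overline\Omega)$ taking values in $[\Tc,n\pi/2)$, the Dirichlet problem with continuous data has a solution in $C^3(\Omega)\cap C^0(\overline\Omega)$. This solution is smooth in $\Omega$ if the phase is smooth.

As in \cite[Section 4]{CZZ}, the comparison principle holds between a $C^2$ solution and a viscosity solution with ordered phases: one adds a small multiple of $\pm|x|^2$ to the $C^2$ solution and uses it as a test function. We do not assume uniqueness of viscosity solutions. Instead, we let the approximating phase depend on the solution that we wish to recover.

\begin{lemma}\label{lem:approx}
Under the assumptions of Theorem~\ref{thm:main}, $u$ is a uniform limit in $B_3$ of smooth solutions satisfying \eqref{eq:range} and \eqref{eq:smooth}, with $L=L(n,\alpha,\gamma_0,M,K)$.
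\end{lemma}

\begin{proof}
Let $\Omega=B_{7/2}$, let $P$ be the nearest point projection of $\R$ onto $[\Tc,n\pi/2-\gamma_0]$, and let $\rho_\tau$ be a nonnegative mollifier supported in $B_\tau$, where $\tau<1/4$. For $f\in C^0(\overline\Omega)$ vanishing on $\partial\Omega$ and extended by zero, let $v_f$ be the solution with phase $\theta_f=\rho_\tau*P(\theta+f)$ and boundary value $u$.

Each $v_f$ lies between the solutions with the same boundary value and the two extreme constant phases. Together with \eqref{eq:grad}, this shows that all the $v_f$ belong to a compact subset of $C^0(\overline\Omega)$ independent of $\tau$. The map $f\mapsto v_f-u$ is continuous, by stability of viscosity solutions and comparison. By Schauder's theorem it has a fixed point $f_\tau$.

Fix $\eps>0$. The functions $f_\tau$ are equicontinuous. For small $\tau$, we therefore have $\theta_{f_\tau}\ge\theta$ on $\{f_\tau>\eps\}$ and $\theta_{f_\tau}\le\theta$ on $\{f_\tau<-\eps\}$. Comparison of $v_{f_\tau}$ with $u\pm\eps$ shows that both sets are empty. Hence $v_{f_\tau}\to u$ uniformly. By \eqref{eq:grad}, these functions and $u$ are uniformly Lipschitz in $B_{13/4}$. It follows that $[\theta_{f_\tau}]_{C^{0,\alpha}(B_3)}\le K+C$.
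\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:approx}, $\Delta u$ is a nonnegative measure in $B_3$. We interpret \eqref{eq:good} in the sense of total variation. By lower semicontinuity, a ball that is $\omega$-good along a sequence of approximations is $\omega$-good for $u$. Hence the conclusion of Proposition~\ref{prop:count} holds for $u$.

Choose $\kappa$ by $\alpha-\beta-2\kappa=\alpha p$. Let $r_j=2^{-j}$, fix $J$ with $r_J\le r_0$, and put $\omega_j=\frac12(j-J+1)^{-2}$ for $j\ge J$. Let $S_j$ be the set of $x\in B_1$ for which $B_{r_j}(x)$ is not $\omega_j$-good. Taking a maximal disjoint family, we cover $S_j$ by at most $C\omega_j^{-2}r_j^{\alpha-2\kappa-n}$ balls of radius $2r_j$. Therefore
\begin{equation}\label{eq:content}
\cH^{n-\beta}_\infty\Bigl(\bigcup_{j\ge J}S_j\Bigr)\le C\sum_{j\ge J}(j-J+1)^4r_j^{\alpha p}\le Cr_J^{\alpha p}.
\end{equation}

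Let $x\in B_1$ lie outside this union, and let $d_j=\fint_{B_{r_j}(x)}\Delta u$. By \eqref{eq:good},
\[
d_J\le2C_0r_J^{-\alpha},\qquad d_{j+1}\le\frac{1+2^n\omega_j}{1-\omega_j}\,d_j.
\]
Since $\sum\omega_j\le1$, we obtain
\begin{equation}\label{eq:density}
d_j\le Cr_J^{-\alpha}\quad\text{for all }j\ge J.
\end{equation}

We claim that $x\notin\Sigma$. By \eqref{eq:oscgrad} for the approximations and \eqref{eq:density}, the functions $r_j^{-2}u(x+r_j\,\cdot)$ are uniformly Lipschitz in $B_{1/8}$ after subtracting affine functions. A subsequence converges uniformly to a viscosity solution with constant phase $\theta(x)\in[\Tc,n\pi/2)$. The limit is $C^2$ by \cite[Corollary 1.3]{CZZ}. Let $Q$ be its second order Taylor polynomial at the origin.

We apply Savin's small perturbation theorem \cite{Savin}, in the inhomogeneous form of Fan \cite[Theorem 1.7]{Fan}. For \eqref{eq:phase}, it provides $\eps_0=\eps_0(n,\alpha,D^2Q)>0$ with the following property. If $v$ is a viscosity solution in $B_1$ with phase $\vartheta$, and
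\[
\|v-Q\|_{L^\infty(B_1)}+\|\vartheta-\theta(x)\|_{C^{0,\alpha}(B_1)}\le\eps_0,
\]
then $v\in C^{2,\alpha}(B_{1/2})$. Up to an affine function, $(\rho r_j)^{-2}u(x+\rho r_j\,\cdot)$ satisfies this condition if we first take $\rho$ small and then $j$ large in the subsequence. This proves the claim.

By \eqref{eq:adm} and \eqref{eq:density}, $|D^2u(x)|\le C_1r_J^{-\alpha}$. For large $t$, we choose the largest $J$ with $C_1r_J^{-\alpha}\le t$. Then \eqref{eq:content} gives \eqref{eq:main}, which is trivial for bounded $t$. Letting $t\to\infty$, we find $\cH^{n-\beta}(\Sigma\cap B_1)=0$ for every $\beta<\alpha$. After translation and scaling, the same holds near every point of $B_4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Define $\ell_j$ by $\ell_j^{1-\alpha}=2^{-j}(j+1)^{-2}$. Let $F_0=[0,1]$, and obtain $F_{j+1}$ by keeping the two end intervals of length $\ell_{j+1}$ in each component of $F_j$. Put $F=\bigcap F_j$ and $d=\dist(\cdot,F)$. Then $|F|=0$ and
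\[
\int_0^1d^{-\alpha}\le C\sum_j2^j\ell_j^{1-\alpha}<\infty.
\]
For $0<\eps<\min\{\pi/2,n\pi/2-\theta_0\}$, let $g=\min\{d^\alpha,\eps\}$, and let $f\in W^{2,1}_{\rm loc}(\R)$ solve $f''=\cot g$. Set
\[
u=f(x_1)+\frac b2(x_2^2+\dots+x_n^2),\qquad(n-1)\arctan b=\theta_0+\eps-\frac\pi2.
\]
Replacing $g$ by $g+1/j$ gives $C^2$ solutions which converge locally uniformly to $u$, with uniformly convergent phases. Thus $u$ is a viscosity solution with phase $\theta_0+\eps-g(x_1)\in C^{0,\alpha}$. Its singular set is $F\times\R^{n-1}$.

Let $\mu_j$ be normalized Lebesgue measure on $F_j$. An interval $I$ of length $\rho\in[\ell_{i+1},\ell_i]$, where $i<j$, meets at most two components of $F_i$. Hence
\[
\mu_j(I)\le2^{1-i}\le C\rho^{1-\alpha}\log^2(2/\rho).
\]
A weak limit of the $\mu_j$ and the mass distribution principle give $\dim_{\cH}\Sigma\ge n-\alpha$. Equality follows from Theorem~\ref{thm:main}.

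For $0\le\beta<\alpha$, the same bound and the density of $\mu_j$ give $\mu_j(I)\le Cj^2\ell_j^{\beta-\alpha}|I|^{1-\beta}$ for all intervals $I$. Consequently,
\[
\cH^{n-\beta}_\infty\bigl(B_1\cap(F_j\times\R^{n-1})\bigr)\ge cj^{-2}\ell_j^{\alpha-\beta}.
\]
At the regular points of this set, $|D^2u|\ge c\ell_j^{-\alpha}$. Therefore \eqref{eq:main} can hold only if $\alpha p\le\alpha-\beta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dirichlet}]
Approximate $\theta$ uniformly by smooth phases with values in $[\Tc,\max\theta]$, and solve the corresponding Dirichlet problems. As in the proof of Lemma~\ref{lem:approx}, the solutions lie in a compact subset of $C^0(\overline\Omega)$. Any limit is a viscosity solution with the prescribed boundary value. The regularity assertion follows from Theorem~\ref{thm:main}, applied on interior balls.
\end{proof}

\end{document}
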